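\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\one}{\mathbf 1}

\title{The density of parabolic Anderson random fields via log-concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hu and L\^e proved that the solution of $\partial_tu=\frac12\Delta u+u\diamond\dot W$ has a density $\rho(t,x;y)$, and they found upper and lower bounds of the same logarithmic order as $y\to\infty$ or $t\to0+$. We give a short proof that uses no Malliavin derivatives. By the Pr\'ekopa--Leindler inequality, the distribution function of $\log u(t,x)$ is log-concave. This produces the density and turns bounds on tail probabilities into pointwise bounds on it. The estimate of Hu and L\^e for $y\to0+$ follows in the same way. One of their hypotheses on the noise is not needed, and all constants are uniform in $t>0$.
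\end{abstract}
\maketitle

\section{Introduction}

Let $\dot W$ be a centered Gaussian noise on $\R_+\times\R^d$ with covariance
\[
\E[\dot W(s,x)\dot W(t,y)]=\gamma_0(t-s)\gamma(x-y).
\]
Each of $\gamma_0,\gamma$ is a Dirac mass or a nonnegative, nonnegative definite, locally integrable function, and the spectral measure $\mu$ of $\gamma$ satisfies $\int(1+|\zeta|^2)^{-1}\mu(d\zeta)<\infty$. The two kernels scale with exponents $\alpha_0$ and $\alpha$, in the sense of Hypotheses \ref{h.time} and \ref{h.space} below. We consider the parabolic Anderson model
\begin{equation}\label{e.pam}
\frac{\partial}{\partial t}u(t,x)=\frac12\Delta u(t,x)+u(t,x)\diamond\dot W(t,x),\qquad u(0,x)=u_0(x),
\end{equation}
where $\diamond$ is the Wick product and $u_0$ is a Borel function with $0<m\le u_0\le M<\infty$.

The main theorem of Hu and L\^e \cite[Theorem 6.1]{HL} makes two assertions.
\begin{enumerate}
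\item[(I)] For every $t>0$ and $x\in\R^d$, the random variable $u(t,x)$ has a density $\rho(t,x;\cdot)$.
\item[(II)] For bounded $t$ and large $y$, the quantity $-\log\rho(t,x;y)$ lies between two positive multiples of $t^{-(4-2\alpha_0-\alpha)/2}(\log y)^{(4-\alpha)/2}$.
\end{enumerate}
They also bound $\rho(t,x;y)$ from above for small $y$ \cite[Theorem 6.3]{HL}. In this paper we give a simpler proof of both results (Theorems \ref{t.main} and \ref{t.left}). It needs no time horizon, and it does not need the convolution square roots of $\gamma_0$ and $\gamma$ assumed in \cite[Hypothesis 4.1]{HL}.

Densities for particular noises were obtained earlier in \cite{MN,HNS} by Malliavin calculus. The proof in \cite{HL}, which is the only proof of (II) that we know in this generality, follows the same route. It estimates the Malliavin derivatives of $u$ and proves that $\|Du(t,x)\|$ has negative moments, by means of a regularized noise, a Karhunen--Lo\`eve expansion, concentration of measure and a formula involving four Brownian motions. Two integration by parts formulas then compare $\rho$ with the tail of $u$, which is derived from matching upper and lower moment bounds.

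Our approach keeps only the upper moment bound. The conditional expectation of $u(t,x)$ given finitely many Gaussian coordinates is a mixture of exponentials, and hence a log-convex function of those coordinates. We use this twice. With a single coordinate, it gives the lower bound on the tail. With the number of coordinates tending to infinity, it shows that $s\mapsto\log P(u(t,x)\le e^s)$ is concave. A concave function is locally Lipschitz, which gives (I). Its derivative lies between the slopes of the adjacent chords, which gives (II). Apart from the chaos expansion that defines the solution, we quote only textbook results: hypercontractivity, the Pr\'ekopa--Leindler inequality, and two estimates for the maximum of Brownian motion.

The separate ingredients are known. Absolute continuity of convex functionals of a Gaussian process goes back to \cite{Tsi,HSD}; see also \cite[\S11]{DLS}. Conditioning on finitely many coordinates is a standard device for Gaussian multiplicative chaos \cite{Sha}, and is applied to a Wick-ordered heat equation in \cite{QRV}. Convexity of the logarithm of a partition function is used for lower tails in \cite{CH,MF}, and in \cite{HL} itself. Closest in method is the recent work of Liu and Xie \cite{LX}. They pass the concavity given by Ehrhard's inequality to limits of polymer partition functions and deduce moment comparisons and lower tail bounds. Our contribution is the observation that plain log-concavity, combined with one well-chosen coordinate, gives the pointwise density estimates of \cite{HL}.

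Section \ref{s.pre} contains the moment bound and the formula for conditional expectations. Sections \ref{s.right} and \ref{s.leftprob} estimate the two tail probabilities. Log-concavity is proved in Section \ref{s.concave}, and the main results are stated and proved in Section \ref{s.density}. Section \ref{s.leftprob} is not used in the proof of (I) and (II).

\section{Preliminary}\label{s.pre}

The following two assumptions, taken from \cite{HL}, are always in force.

\begin{hypothesis}\label{h.time}
Either $\gamma_0=\delta$, in which case $\alpha_0=1$, or $c_0|t|^{-\alpha_0}\le\gamma_0(t)\le C_0|t|^{-\alpha_0}$ for all $t\ne0$, with $\alpha_0\in[0,1)$ and $c_0,C_0>0$.
\end{hypothesis}

\begin{hypothesis}\label{h.space}
Either $d=1$ and $\gamma=\delta$, in which case $\alpha=1$, or $\gamma(\lambda x)\le C_0\lambda^{-\alpha}\gamma(x)$ and $\gamma(x)\ge c_0|x|^{-\alpha}$ for all $\lambda>0$ and $x\neq0$, with $\alpha\in(0,2)$ and $c_0,C_0>0$.
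\end{hypothesis}

\noindent\textbf{Convention:} the letters $c,C,K,N$, with or without subscripts, denote positive constants depending only on $d,\gamma_0,\gamma,m,M$. The values of $c$ and $C$ may change between occurrences, and $K\ge1$ is enlarged when necessary. We put
\[
\kappa=\frac{4-2\alpha_0-\alpha}{2}>0,\qquad q=\frac{4-\alpha}2\in(1,2),\qquad \beta=\frac{\kappa}{q-1}=\frac{4-2\alpha_0-\alpha}{2-\alpha}.
\]

Let $p_s$ be the heat kernel. We use the hypotheses only through the positivity of $p_s*\gamma$ and the bounds
\begin{gather}
ct^{1-\alpha_0}\le\int_0^t\gamma_0(s-r)\,dr\le Ct^{1-\alpha_0}\quad\text{for }0<s<t,\label{e.time}\\
p_s*\gamma(y)\le Cs^{-\alpha/2}\quad\text{for all }y,\qquad p_s*\gamma(y)\ge cs^{-\alpha/2}\quad\text{for }|y|\le\sqrt s.\label{e.space}
\end{gather}
Here \eqref{e.time} is immediate, and so is \eqref{e.space} when $\gamma=\delta$. Otherwise, nonnegative definiteness gives $p_s*\gamma(y)\le p_s*\gamma(0)=\int p_1(z)\gamma(\sqrt s z)\,dz\le Cs^{-\alpha/2}$. For the lower bound, restrict $\int p_1(z)\gamma(y+\sqrt sz)\,dz$ to $|z|\le1$.

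From now on we fix $t>0$ and $x\in\R^d$ and write $u=u(t,x)$. We regard $W$ as an isonormal process on the completion $\cH$ of $C_c^\infty(\R_+\times\R^d)$ under
\[
\langle\psi,\varphi\rangle=\iint\psi(s,y)V_\varphi(s,y)\,ds\,dy,\qquad
V_\varphi(s,y)=\iint\gamma_0(s-r)\gamma(y-z)\varphi(r,z)\,dr\,dz.
\]
The unique mild solution of \eqref{e.pam} is given by its chaos expansion \cite[Section 3.1]{HHNT}:
\[
u=\sum_{k\ge0}J_k,\qquad J_0=p_t*u_0(x)\ge m,\qquad J_k=I_k(f_k).
\]
Here $I_k$ is the multiple Wiener--It\^o integral and $f_k$ is the symmetric function on $([0,t]\times\R^d)^k$ such that, for $s_1<\dots<s_k$,
\begin{equation}\label{e.kernel}
k!\,f_k(s,y)=p_{t-s_k}(x-y_k)\cdots p_{s_2-s_1}(y_2-y_1)\,p_{s_1}*u_0(y_1).
\end{equation}
We let $B$ be a Brownian motion started at $x$, with law $P^B$ and expectation $\E^B$.

The next estimate and its proof are standard \cite{BC,HHNT}.

\begin{lemma}\label{l.moment}
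For all $k\ge0$, $\theta>0$ and $p\ge2$,
\begin{equation}\label{e.moment}
\E J_k^2\le M^2e^\theta\big(C_1t^\kappa\theta^{1-q}\big)^k
\qquad\text{and}\qquad
\|u\|_p\le2M\exp\big\{C_2t^\beta p^{1/(q-1)}\big\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $k\ge1$ and let $g_s$ be the joint density of $(B_{t-s_1},\dots,B_{t-s_k})$, so that $0\le k!f_k(s,\cdot)\le Mg_s$. The kernel
\[
\Psi(s,r)=\iint g_s(y)g_r(z)\prod_i\gamma(y_i-z_i)\,dy\,dz
\]
is nonnegative definite, whence $2\Psi(s,r)\le\Psi(s,s)+\Psi(r,r)$. By \eqref{e.time},
\[
\E J_k^2=k!\|f_k\|^2\le\frac{M^2}{k!}\int_{[0,t]^{2k}}\Psi(s,r)\prod_i\gamma_0(s_i-r_i)\,ds\,dr
\le\frac{M^2(Ct^{1-\alpha_0})^k}{k!}\int_{[0,t]^k}\Psi(s,s)\,ds.
\]
Let $\ell_1,\dots,\ell_k$ be the successive gaps between the numbers $0,t-s_1,\dots,t-s_k$, arranged in increasing order. The difference of two independent copies of $B$ has transition density $p_{2\ell}$ over a time $\ell$. Hence, with $y_0=0$,
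\[
\Psi(s,s)=\int\prod_ip_{2\ell_i}(y_i-y_{i-1})\gamma(y_i)\,dy\le\prod_iC\ell_i^{-\alpha/2},
\]
where we integrated $y_k,\dots,y_1$ in turn and used \eqref{e.space}. Since $\sum\ell_i\le t$, we may insert the factor $e^\theta\prod e^{-\theta\ell_i/t}\ge1$ to get
\[
\E J_k^2\le M^2e^\theta\Big(Ct^{1-\alpha_0}\int_0^\infty e^{-\theta\ell/t}\ell^{-\alpha/2}\,d\ell\Big)^k.
\]
This is the first bound. Hypercontractivity \cite[Theorem 1.4.1]{Nua} gives $\|J_k\|_p\le p^{k/2}\|J_k\|_2$. For $\theta^{q-1}=4C_1pt^\kappa$ this is at most $Me^{\theta/2}2^{-k}$, and summing over $k$ gives the second bound.
\end{proof}

Let $\cD$ be the space of Borel functions $\varphi(s,y)$ that are dominated by a multiple of $\one_{[0,R]}(s)p_R(y-x)$ for some $R>0$. By \eqref{e.time} and \eqref{e.space}, $\cD$ is a dense subspace of $\cH$, and for $\varphi\in\cD$ the functional
\[
a_\varphi=\int_0^tV_\varphi(t-s,B_s)\,ds
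\]
of the Brownian path is bounded.

\begin{lemma}\label{l.cond}
Let $e_1,\dots,e_n\in\cD$ be orthonormal in $\cH$, and put $\xi=(W(e_i))_{i\le n}$ and $a=(a_{e_i})_{i\le n}$. Then
\begin{equation}\label{e.cond}
\E[u\,|\,\xi]=U(\xi),\qquad\text{where}\quad U(z)=\E^B\big[u_0(B_t)\,e^{z\cdot a-|a|^2/2}\big],\quad z\in\R^n.
\end{equation}
The function $\log U$ is smooth and convex, with bounded gradient.
\end{lemma}

\begin{proof}
For $\varphi\in\cD$, formula \eqref{e.kernel} and the Markov property give $k!\langle f_k,\varphi^{\otimes k}\rangle=\E^B[u_0(B_t)a_\varphi^k]$. Since $e^{W(\varphi)-\|\varphi\|^2/2}=\sum_kI_k(\varphi^{\otimes k})/k!$, it follows that
\[
\E\big[u\,e^{W(\varphi)-\|\varphi\|^2/2}\big]=\E^B\big[u_0(B_t)e^{a_\varphi}\big].
\]
Taking $\varphi=\sum\eta_ie_i$ with $\eta\in\R^n$, and then computing a Gaussian integral, we find
\[
\E\big[u\,e^{\eta\cdot\xi-|\eta|^2/2}\big]=\E^B\big[u_0(B_t)e^{\eta\cdot a}\big]=\E\big[U(\xi)\,e^{\eta\cdot\xi-|\eta|^2/2}\big].
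\]
The variables $e^{\eta\cdot\xi}$ are total among square integrable functions of $\xi$, so \eqref{e.cond} holds. Convexity of $\log U$ is H\"older's inequality. The other two properties hold because $a$ is bounded.
\end{proof}

For $r>0$ let $S_r=\{\sup_{s\le t}|B_s-x|\le r\}$. We recall the classical estimates
\begin{equation}\label{e.bm}
P^B(S_r)\ge e^{-Ct/r^2}\quad\text{if }r^2\le t,\qquad P^B(S_r^c)\le2d\,e^{-r^2/(2dt)}\quad\text{for all }r>0,
\end{equation}
and the bound $P(\xi\ge b)\ge e^{-b^2-2}$ for a standard normal $\xi$ and $b\ge0$. The coordinate that we single out is the average of the noise over distances of order $r$ from $x$.

\begin{corollary}\label{c.one}
Let $r>0$ and $\sigma=(t^{2-\alpha_0}r^{-\alpha})^{1/2}$. There is a standard normal variable $\xi$ such that $\E[u\,|\,\xi]=v(\xi)$, where
\begin{equation}\label{e.one}
v(z)=\E^B\big[u_0(B_t)e^{za-a^2/2}\big],\qquad 0<a\le C\sigma,\qquad\text{and}\quad a\ge c\sigma\ \text{ on }S_r.
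\end{equation}
\end{corollary}

\begin{proof}
Let $\varphi(s,y)=\one_{[0,t]}(s)p_{r^2}(y-x)$. Then
\[
V_\varphi(s,y)=p_{r^2}*\gamma(y-x)\int_0^t\gamma_0(s-s')\,ds',\qquad
\|\varphi\|^2=p_{2r^2}*\gamma(0)\int_0^t\!\!\int_0^t\gamma_0(s-s')\,ds\,ds'.
\]
By \eqref{e.time} and \eqref{e.space}, we have $c\sigma\le\|\varphi\|\le C\sigma$ and $0<a_\varphi\le C\sigma^2$, while $a_\varphi\ge c\sigma^2$ on $S_r$. Apply Lemma \ref{l.cond} with $n=1$ and $e_1=\varphi/\|\varphi\|$.
\end{proof}

Finally we recall the Pr\'ekopa--Leindler inequality \cite[Theorem 7.1]{Gar}: if $f,g,h\ge0$ are integrable on $\R^n$ and $f(z)g(w)\le h(\frac{z+w}2)^2$ for all $z,w$, then $\int f\int g\le(\int h)^2$. The standard Gaussian density $\phi$ satisfies $\phi(z)\phi(w)e^{|z-w|^2/4}=\phi(\frac{z+w}2)^2$. Applying the inequality to $f\phi$, $g\phi$, $h\phi$, we see that for a standard Gaussian vector $\xi$,
\begin{equation}\label{e.PL}
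f(z)g(w)\le e^{|z-w|^2/4}\,h\big(\tfrac{z+w}2\big)^2\ \text{ for all }z,w
\quad\Longrightarrow\quad \E f(\xi)\,\E g(\xi)\le(\E h(\xi))^2.
\end{equation}

\section{Right tail probability}\label{s.right}

All our tail estimates concern the levels $e^{\pm L}$ with $L\ge K(1+t^\beta)$. We write $\Lambda(L)=t^{-\kappa}L^q$ and note that in this range
\begin{equation}\label{e.Lambda}
\Lambda(L)=L\,(L/t^\beta)^{q-1}\ge L\ge K\ge1.
\end{equation}

\begin{theorem}\label{t.rightprob}
There are constants $c_*,C_*,K$ such that
\[
e^{-C_*\Lambda(L)}\le P(u>e^L)\le e^{-c_*\Lambda(L)}\qquad\text{for all }L\ge K(1+t^\beta).
\]
\end{theorem}

\begin{proof}
\textbf{Upper bound:} Let $p=(L/(2C_2t^\beta))^{q-1}$. If $K$ is large, then $p\ge2$, and Lemma \ref{l.moment} gives
\begin{equation}\label{e.pnorm}
\|u\|_2\le\|u\|_p\le2Me^{L/2}\le e^{3L/4}.
\end{equation}
By Markov's inequality, $P(u>e^L)\le e^{-pL/4}=e^{-c_*\Lambda(L)}$.

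\textbf{Lower bound:} Use Corollary \ref{c.one} with $r^2=t/L$, so that $\sigma^2=L^2/\Lambda(L)\le L$. Let
\[
A=\{\xi\ge NL/\sigma\}=\{\xi\ge N\Lambda(L)^{1/2}\}.
\]
Restricting the expectation in \eqref{e.one} to $S_r$ and using \eqref{e.bm}, we have on $A$
\[
v(\xi)\ge m\,e^{cNL-C\sigma^2}P^B(S_r)\ge m\,e^{(cN-C)L}\ge2e^L,
\]
provided the constant $N$ is large enough. Therefore
\[
2e^LP(A)\le\E[u\one_A]\le e^LP(A)+\|u\|_2\,P(u>e^L)^{1/2}.
\]
Since $\|u\|_2\le e^L$ by \eqref{e.pnorm}, we conclude that
\[
P(u>e^L)\ge P(A)^2\ge e^{-2N^2\Lambda(L)-4}\ge e^{-C_*\Lambda(L)}.\qedhere
\]
\end{proof}

\section{Left tail probability}\label{s.leftprob}

This section prepares the estimate of the density near zero. We begin with a bound on negative moments. Its first step is Maurey's infimum convolution inequality \cite{Mau}, applied to a convex function. Sharper inequalities of this kind, which lie deeper, can be found in \cite{PV,Che,LX}.

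\begin{lemma}\label{l.neg}
Let $U=U(\xi)$ be as in Lemma \ref{l.cond}. For every $\lambda\ge2$,
\[
\E U^{-\lambda}\le\|U\|_2^{-\lambda}\exp\Big\{\lambda^2\,\frac{\E|\nabla U|^2}{\E U^2}\Big\}.
\]
\end{lemma}

\begin{proof}
By homogeneity we may assume $\E U^2=1$. Since $F=\log U$ is convex,
\[
\lambda F(w)-\lambda F(z)\le\lambda|\nabla F(w)|\,|z-w|\le\lambda^2|\nabla F(w)|^2+\tfrac14|z-w|^2.
\]
Thus \eqref{e.PL} applies to $f=e^{-\lambda F}$, $g=e^{\lambda F-\lambda^2|\nabla F|^2}$ and $h=1$, and gives $\E U^{-\lambda}\le1/\E g$. Jensen's inequality for the probability measure $U^2\,dP$ yields
\[
\E g=\E\big[U^2e^{(\lambda-2)F-\lambda^2|\nabla F|^2}\big]\ge\exp\big\{(\lambda-2)\E[U^2\log U]-\lambda^2\E|\nabla U|^2\big\}.
\]
It remains to note that $\E[U^2\log U^2]\ge\E[U^2-1]=0$.
\end{proof}

\begin{theorem}\label{t.leftprob}
Let $\tau=\max(t^\kappa,t^\beta)$. There are constants $c,C,K$ such that
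\[
\exp\big\{-Ct^{-\kappa}L^{2+\alpha/2}\big\}\le P(u\le e^{-L})\le\exp\big\{-cL^2/\tau\big\}\qquad\text{for all }L\ge K(1+t^\beta).
\]
\end{theorem}

\begin{proof}
\textbf{Upper bound:} Put $\pi_k=\E J_k^2/\E u^2$ and $\nu=\sum_kk\pi_k$. Apply Lemma \ref{l.neg} to the first $n$ vectors of an orthonormal basis of $\cH$ contained in $\cD$. The component of $U(\xi)$ in the $k$th chaos is $\E[J_k\,|\,\xi]$, so
\[
\E|\nabla U|^2=\sum_kk\,\big\|\E[J_k\,|\,\xi]\big\|_2^2\le\nu\,\E u^2.
\]
As $n\to\infty$, the martingale $U(\xi)$ converges to $u$ almost surely and in $L^2$. Since $\|u\|_2\ge m$, Fatou's lemma gives
\begin{equation}\label{e.neg}
\E u^{-\lambda}\le m^{-\lambda}e^{\nu\lambda^2},\qquad\lambda\ge2.
\end{equation}

To bound $\nu$, take $\theta=(4C_1)^{1/(q-1)}\max(1,t^\beta)$ in \eqref{e.moment}, which gives $\pi_k\le Ce^\theta4^{-k}\min(1,t^\kappa)^k$. If $t\le1$, summation gives $\nu\le Ct^\kappa$. If $t\ge1$, Jensen's inequality gives $2^\nu\le\sum2^k\pi_k\le Ce^\theta$, so $\nu\le Ct^\beta$. In both cases $\nu\le C_3\tau$.

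Now take $\lambda=L/(4C_3\tau)$. As $\tau\le1+t^\beta$, for large $K$ we have $\lambda\ge2$ and $1/m\le e^{L/2}$. By Markov's inequality,
\[
P(u\le e^{-L})\le\exp\{-\lambda L/2+C_3\tau\lambda^2\}=\exp\{-L^2/(16C_3\tau)\}.
\]

\textbf{Lower bound:} Use Corollary \ref{c.one} with $r^2=4dtL$, and let $b=2L/(c\sigma)$, with $c$ as in \eqref{e.one}. On the event $\{\xi\le-b\}$,
\[
v(\xi)\le M\big(e^{-2L}+P^B(S_r^c)\big)\le M(1+2d)e^{-2L}\le\tfrac12e^{-L}.
\]
On this event the conditional Markov inequality gives $P(u\le e^{-L}\,|\,\xi)\ge\frac12$. Hence $P(u\le e^{-L})\ge\frac12e^{-b^2-2}$. This is the claim, because $b^2=Ct^{-\kappa}L^{2+\alpha/2}$ and $t^{-\kappa}L^{2+\alpha/2}\ge\Lambda(L)\ge1$.
\end{proof}

\begin{remark}
For space-time white noise the exponent in the lower bound is of order $t^{-1/2}L^{5/2}$. This is the correct order; the exact constant for $u_0\equiv1$ is obtained in \cite{Pu}.
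\end{remark}

\section{Log-concavity of the distribution function}\label{s.concave}

The following proposition takes the place of all the Malliavin calculus in \cite{HL}. Put
\[
G(s)=P(u\le e^s),\qquad s\in\R.
\]

\begin{proposition}\label{p.concave}
The function $\log G$ is finite and concave on $\R$, and $u>0$ almost surely. The right derivative $\rho(y)$ of $y\mapsto P(u\le y)$ exists at every $y>0$ and is a density of $u$. For all $s\in\R$ and $b>0$,
\begin{equation}\label{e.chord}
G(s)\,\frac{G(s+b)-G(s)}b\le e^s\rho(e^s)\le G(s)\log\frac1{G(s-1)}.
\end{equation}
\end{proposition}

\begin{proof}
By the Gram--Schmidt procedure, $\cD$ contains an orthonormal basis of $\cH$. Let $u_n=U_n(\xi)$ be the conditional expectation \eqref{e.cond} for its first $n$ vectors, and let $G_n(s)=P(u_n\le e^s)$. By martingale convergence $u_n\to u$ almost surely; in particular $u\ge0$.

Since $\log U_n$ is convex, \eqref{e.PL} applies to the indicators of $\{\log U_n\le s\}$, $\{\log U_n\le s'\}$ and $\{\log U_n\le\frac{s+s'}2\}$. It gives $G_n(s)G_n(s')\le G_n(\frac{s+s'}2)^2$. Thus, for every $\varepsilon>0$,
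\[
G(s)G(s')\le\liminf_nG_n(s+\varepsilon)G_n(s'+\varepsilon)\le\limsup_nG_n\big(\tfrac{s+s'}2+\varepsilon\big)^2\le G\big(\tfrac{s+s'}2+\varepsilon\big)^2.
\]
Letting $\varepsilon\downarrow0$ shows that $H=\log G$ is midpoint concave.

The function $v$ in \eqref{e.one} tends to $0$ at $-\infty$, because $a>0$. So a conditional expectation of $u$ takes arbitrarily small values with positive probability, and the same must be true of $u$. Hence $H$ is finite. Being monotone and midpoint concave, it is concave. Moreover $H(+\infty)=0$, and $H\not\equiv0$ because $\E u\ge m$. A nonconstant, nondecreasing concave function tends to $-\infty$ at $-\infty$, so $P(u=0)=0$.

By concavity, $H$ is locally Lipschitz and has a right derivative $H'$ everywhere. Therefore $\rho$ exists and is a density, and $e^s\rho(e^s)=G(s)H'(s)$. Finally,
\[
\frac{G(s+b)-G(s)}b\le\frac{H(s+b)-H(s)}b\le H'(s)\le H(s)-H(s-1)\le-H(s-1),
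\]
where the outer inequalities use $G\le1$ and the inner ones use concavity. Multiplying by $G(s)$ gives \eqref{e.chord}.
\end{proof}

\section{Tails of the density}\label{s.density}

Let $\rho(t,x;y)=\rho(y)$ be the density in Proposition \ref{p.concave}, extended by zero to $y\le0$. It is defined at every point, and it agrees everywhere with any continuous version of the density (see also Remark \ref{r.smooth}).

\subsection{Right tail}

\begin{theorem}\label{t.main}
Assume Hypotheses \ref{h.time} and \ref{h.space}, and let $0<m\le u_0\le M$. Then $u(t,x)$ has a density $\rho(t,x;\cdot)$ for every $t>0$ and $x\in\R^d$. There are positive constants $c,C,K$, independent of $t$ and $x$, such that for all $y\ge e^{K(1+t^\beta)}$,
\begin{equation}\label{e.main}
\exp\Big\{-Ct^{-\frac{4-2\alpha_0-\alpha}2}(\log y)^{\frac{4-\alpha}2}\Big\}\le\rho(t,x;y)\le\exp\Big\{-ct^{-\frac{4-2\alpha_0-\alpha}2}(\log y)^{\frac{4-\alpha}2}\Big\}.
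\end{equation}
In particular, for $0<t\le T$ and the same $y$,
\begin{equation}\label{e.HL}
t^{-\kappa}\exp\big\{-(C+1)t^{-\kappa}(\log y)^q\big\}\le\rho(t,x;y)\le T^{\kappa/2}\,t^{-\kappa/2}\exp\big\{-ct^{-\kappa}(\log y)^q\big\}.
\end{equation}
\end{theorem}

\begin{proof}
Existence is part of Proposition \ref{p.concave}. Write $L=\log y$ and $\Lambda=\Lambda(L)$, and take $K$ at least twice as large as in Theorem \ref{t.rightprob}. Since $L-1\ge L/2$ and $q<2$, that theorem and \eqref{e.Lambda} give, for large $K$,
\[
1-G(L)\le1-G(L-1)\le e^{-c_*\Lambda/4}\le\tfrac12.
\]
By the upper bound in \eqref{e.chord},
\[
\rho(y)\le e^{-L}\log\frac1{G(L-1)}\le2e^{-L}\big(1-G(L-1)\big)\le e^{-c_*\Lambda/4}.
\]

For the lower bound, fix $N>1$ with $c_*N^q\ge C_*+1$. By Theorem \ref{t.rightprob},
\[
G(NL)-G(L)=P(u>e^L)-P(u>e^{NL})\ge e^{-C_*\Lambda}-e^{-(C_*+1)\Lambda}\ge\tfrac12e^{-C_*\Lambda}.
\]
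The lower bound in \eqref{e.chord}, with $b=(N-1)L$, now yields
\[
\rho(y)\ge\frac{e^{-C_*\Lambda}}{4NLe^L}\ge e^{-C\Lambda},
\]
because $1\le L\le\Lambda$. This proves \eqref{e.main}. The bounds \eqref{e.HL} follow from $t^{-\kappa}\le\Lambda\le e^\Lambda$ and $t\le T$.
\end{proof}

\begin{remark}
(i) The bounds \eqref{e.HL} are those of \cite[Theorem 6.1]{HL}. In the notation used there, $a_0=e^K$, $b_0=K$, $c_1(T)=T^{\kappa/2}$, $c_2=c$, $\tilde c_2=C+1$ and $\tilde c_1(T)=c_3=\tilde c_3=1$.

(ii) For space-time white noise, \eqref{e.main} says that $-\log\rho(t,x;y)$ is comparable to $t^{-1/2}(\log y)^{3/2}$, uniformly over $t>0$ and $\log y\ge K(1+t)$.
\end{remark}

\subsection{Left tail}

\begin{theorem}\label{t.left}
Under the assumptions of Theorem \ref{t.main}, there are positive constants $c,K$ such that for all $t>0$, $x\in\R^d$ and $0<y\le e^{-K(1+t^\beta)}$,
\begin{equation}\label{e.left}
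\rho(t,x;y)\le\exp\Big\{-\frac{c\,(\log y)^2}{\max(t^\kappa,t^\beta)}\Big\}.
\end{equation}
In particular $\rho(t,x;0+)=0$.
\end{theorem}

\begin{proof}
Write $y=e^{-L}$ and $R=L^2/\tau$. Since $L\ge K\tau$, we have $L\le R/K$. Considering $t\le1$ and $t\ge1$ separately, we also have $t^{-\kappa}\le R/K$. By \eqref{e.chord} and the two bounds in Theorem \ref{t.leftprob},
\[
\rho(y)\le e^LG(-L)\log\frac1{G(-L-1)}\le Ce^Lt^{-\kappa}L^3e^{-cR}\le Ce^{5R/K-cR}.
\]
As $R\ge K^2$, the right-hand side is at most $e^{-cR/2}$ when $K$ is large.
\end{proof}

\begin{remark}
Let $t\le T$ and put $c_T=(c/\max(T^\kappa,T^\beta))^{1/2}$. Since $-\log y\ge1$, the bound \eqref{e.left} implies
\[
\rho(t,x;y)\le T^{\kappa/2}t^{-\kappa/2}\exp\{-(-c_T\log y-c_T)^2\},
\]
which is \cite[Theorem 6.3]{HL}. The two-sided bound on $u_0$ is not repeated in that statement, but is used in its proof.
\end{remark}

\begin{remark}\label{r.smooth}
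Smoothness of $\rho$ is not part of the two theorems of \cite{HL} proved above, but it follows from the estimates on the Malliavin derivative $Du$ in that paper. Convexity recovers it as well. Keep $(t,x)$ fixed. By \eqref{e.moment}, $\|J_k\|_2$ decays faster than any geometric sequence. Hence $u\in\mathbb D^\infty$, and the variables $u_n$ of Section \ref{s.concave} converge to $u$ in $\mathbb D^{1,2}$.

Let $F=\log U_n$. If $F(z)\le s-1$, $F(w)>s$ and $|\nabla F(w)|<\varepsilon$, then $|z-w|\ge1/\varepsilon$ by convexity. Applying \eqref{e.PL} with $h=1$ and letting $n\to\infty$, we obtain
\[
G(s-1)\,P\big(u>e^s,\ \|Du\|_\cH<\varepsilon u\big)\le e^{-1/(4\varepsilon^2)}.
\]
With $s=-\varepsilon^{-1/2}$ and $\varepsilon$ small, Theorem \ref{t.leftprob} gives
\[
P(\|Du\|_\cH<\varepsilon u)\le\exp\{-c/(\tau\varepsilon)\}+\exp\big\{Ct^{-\kappa}\varepsilon^{-3/2}-\tfrac14\varepsilon^{-2}\big\}.
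\]
So $u/\|Du\|_\cH$ has moments of all orders, and by \eqref{e.neg} so does $1/\|Du\|_\cH$. An element of $\mathbb D^\infty$ with this property has a $C^\infty$ density \cite[Theorem 2.1.4]{Nua}.
\end{remark}

\end{document}
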